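# The relaxation time of the East process: the second-order term in every dimension and the third-order term on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be the vacancy density of the East process on $\mathbb Z^d$ and let $\theta=\log_2(1/q)$. We prove that the base-2 logarithm of the relaxation time is $\frac{\theta^2}{2d}+\frac{d+1}{2d}\theta\log_2\theta+O(\theta)$. For $d\ge2$ only the first term was known. For $d=1$, where two terms were known, we show that the third is $\theta\log_2\frac{2\sqrt2}{\pi e}$.

## 1. Introduction

Let $p=1-q$. Let $\mu$ be the product measure on $\{0,1\}^{\mathbb Z^d}$ under which each site is vacant with probability $q$. Let $c_x$ be the indicator that $x-\mathbf e$ is vacant for some canonical basis vector $\mathbf e$. In the East process, each site $x$ with $c_x=1$ is resampled from $\mu$ at rate one. The Dirichlet form is
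$$\mathcal D(f)=\sum_x\mu(c_x\operatorname{Var}_xf).$$
The relaxation time $T_d(q)$ is the best constant in $\operatorname{Var}f\le T_d(q)\mathcal D(f)$.

Put $\Lambda_L=\{1,\dots,L\}^d$ and $\partial\Lambda_L=\{x\notin\Lambda_L: x+\mathbf e\in\Lambda_L\text{ for some }\mathbf e\}$. We write $\mathcal D^{\max}$ and $T^{\max}(L)$ for the Dirichlet form and relaxation time in $\Lambda_L$ when all of $\partial\Lambda_L$ is kept vacant. Throughout, $\log=\log_2$, $\theta=\log(1/q)$ and $\mathbf 1=(1,\dots,1)$.

### Previous results

For $d=1$, Aldous and Diaconis [AD] showed that $\log T_1$ has order $\theta^2$. Cancrini, Martinelli, Roberto and Toninelli [CMRT] found the leading constant. The sharpest known estimate combines work of Chleboun, Faggionato and Martinelli [CFM1] and of Blondel [B]; see [CFM2, (2.7)]:
$$\log T_1(q)=\frac{\theta^2}{2}+\theta\log\theta+O(\theta).\tag{1.1}$$

For $d\ge2$, the main theorem of [CFM2] states that $\log T_d\sim\theta^2/(2d)$. Its proof gives
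$$\frac{\theta^2}{2d}+\frac1d\,\theta\log\theta-O(\theta)\ \le\ \log T_d(q)\ \le\ \frac{\theta^2}{2d}+O(\theta^{3/2}).\tag{1.2}$$

To my knowledge neither estimate has been improved. Later work on front propagation [CM] and on multicolour models [C] concerns the leading order, as does the account in the recent review [ZJ].

### New results

**Theorem 1.** For every $d\ge1$, as $q\downarrow0$,
$$\log T_d(q)=\frac{\theta^2}{2d}+\frac{d+1}{2d}\,\theta\log\theta+O(\theta).$$

This determines $T_d$ up to a power of $q$. It shows that for $d\ge2$ neither side of (1.2) is sharp.

**Theorem 2.** As $q\downarrow0$,
$$\log T_1(q)=\frac{\theta^2}{2}+\theta\log\theta+\theta\log\frac{2\sqrt2}{\pi e}+o(\theta).$$

This determines $T_1$ up to a factor $q^{o(1)}$. Thus in every dimension we obtain one more term of the expansion than was known. We do not determine the linear term for $d\ge2$.

The proof of Theorem 1 also applies to finite boxes and to the first time $\sigma_x$ at which $x$ is vacant. Put
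$$F(n)=n\theta-\frac d2n^2+\frac{d+1}2\,n\log n .$$

**Theorem 3.** Uniformly for integers $1\le n\le\theta/d$ and $2^{n-1}<L\le2^n$:

(a) $\log T^{\max}(L)=F(n)+O(\theta)$.

(b) Start the process in $\Lambda_L$ with no vacancies, under any frozen boundary condition that leaves the site $\mathbf 1$ unconstrained. Then $\log\mathbb E\sigma_{L\mathbf 1}=F(n)+O(\theta)$.

Moreover:

(c) For the stationary process on $\mathbb Z^d$, $\log\mathbb E\sigma_0$ has the expansion in Theorem 1.

Parts (a) and (b) sharpen (2.8) and (2.12) of [CFM2], where the coefficient of $n\log n$ was not identified.

### Method and credit

Our upper bounds use the two-block and bisection idea of [CMRT]. They also use the idea, from the flows in [CFM1, CFM2], of placing a helping vacancy anywhere in a window around a midpoint. Our lower bounds adapt the vacancy-removal bottleneck of [CFM1, CFM2], which reflects the domain picture of [SE].

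The new ingredient in Theorem 1 is curvature. The windows are plates of relative size $n^{-1}\times n^{-1/2}\times\dots\times n^{-1/2}$, whose orientation changes from scale to scale. The bottleneck uses the Euclidean norm in place of the $\ell^1$ norm. Both produce a factor $n^{(d+1)/2}$ per scale.

For Theorem 2 we prove an asymptotically lossless form of bisection. We match it by running the vacancy removal with random clocks.

## 2. Preliminaries

We take $q$ small. The constants $c,C$ and those in $O(\cdot)$ depend only on $d$. The Euclidean norm is $|\cdot|$. We write $y\preceq x$ if $y_i\le x_i$ for all $i$, and $y\prec x$ if also $y\ne x$.

Besides (1.1), we use the following known facts.

* **(F1)** [CFM2, Lemma 3.1] $T^{\max}(L)\le T_d(q)$.
* **(F2)** [CFM2, Proposition 3.4] Consider i.i.d. finite-valued spins on $\mathbb Z$. Resample each at rate one when its left neighbour lies in a given set of probability $q^*$. This process has relaxation time $T_1(q^*)$.
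* **(F3)** [CFM2, Lemma 5.1] For $d=1$ and every $\ell\ge1$, $T_1(q)\le C\,T^{\max}(3\ell)\,T_1(1-p^\ell)$.
* **(F4)** (The standard Dirichlet eigenvalue bound.) Suppose a reversible process satisfies $\mu(f^2)\le K\mathcal D(f)$ for all $f$ vanishing on an event. Then the stationary mean hitting time of that event is at most $K$.

For a finite set $A$, let $\chi_A$ be multiplication by the indicator that $A$ contains a vacancy. Let $P_A=I-\mu_A$, where $\mu_A$ averages over the spins in $A$. These are orthogonal projections on $L^2(\mu)$, and projections attached to disjoint sets commute. Operator inequalities are meant as inequalities of quadratic forms.

If $A$ is partitioned into sets $A_i$, then $\chi_A\le\sum\chi_{A_i}$ and $P_A=I-\prod(I-P_{A_i})\le\sum P_{A_i}$. Hence, for partitions of disjoint sets $A$ and $B$,
$$\chi_AP_B\le\sum_{i,k}\chi_{A_i}P_{B_k}.\tag{2.1}$$

Let $H(U)=\sum\chi_xP_{x+\mathbf e}$, where the sum is over the bonds $\{x,x+\mathbf e\}\subset U$. Then
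$$\langle f,H(U)f\rangle\le d\sum_{x\in U}\mu(c_x\operatorname{Var}_xf).\tag{2.2}$$

For $r,r'>0$ write $r:r'=(1/r+1/r')^{-1}$.

**Lemma 4.** For a finite nonempty set $M$, $\ rP_M+r'\chi_M\ge\mu(\chi_M)\,(r:r')\,I$.

*Proof.* It suffices to work with functions of the spins in $M$. The span of the functions $\chi_M$ and $1-\chi_M$ is invariant. On it the operator has trace $r+r'$ and determinant $rr'\mu(\chi_M)$. Its smaller eigenvalue is at least the determinant divided by the trace. On the orthogonal complement $P_M=I$, so the operator is at least $r$. ∎

Take $r=r'=1$ and multiply by $\chi_AP_B$. For pairwise disjoint $A,M,B$ this gives
$$\chi_AP_B\le\frac2{\mu(\chi_M)}\,\chi_AP_B(P_M+\chi_M)\le\frac2{\mu(\chi_M)}\,(\chi_AP_M+\chi_MP_B).\tag{2.3}$$
Let $\Gamma$ be an oriented path from $x$ to $y\ne x$ with at most $2^i$ bonds. Bisecting it repeatedly, and using (2.3) with single sites, gives
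$$\chi_xP_y\le(2/q)^i\,H(\Gamma).\tag{2.4}$$

## 3. Upper bounds in Theorems 1 and 3

Let $[A,B]$ be the set of sites $z$ such that $x\preceq z\preceq y$ for some $x\in A$ and $y\in B$.

**Proposition 5.** Let $1\le N\le\theta/d+1$ and $2^{N-1}\le s\le2^N$ be integers, and put $\delta=1/(10\sqrt N)$. Let $A\subset\mathbb Z^d$ be nonempty with diameter at most $s\delta$, and let $B=A+s\mathbf 1$. Then
$$\chi_AP_B\le2^{F(N)+O(\theta)}H([A,B]).$$

*Proof.* Put $s_j=2^{j-N}s\in[2^{j-1},2^j]$. For $w\in\mathbb R^d$ define the symmetric convex body
$$K_w=\{u\in\mathbb R^d:\ |u|\le\delta,\ |u\cdot w|\le\delta^2\}.$$
For $0\le j\le N$, call two nonempty sets $A,B\subset\mathbb Z^d$ a *level-$j$ pair* if there are $a,b,w\in\mathbb R^d$ with
$$b-a=s_j(\mathbf 1+w),\quad |w|^2\le24(N-j)\delta^2,\quad A\subset a+s_jK_w,\quad B\subset b+s_jK_w .$$
Here $|w|\le1/2$. So for $x\in A$ and $y\in B$, every coordinate of $y-x$ lies in $[0.3s_j,1.7s_j]$.

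Let $R_j$ be the least constant such that $\chi_AP_B\le R_jH([A,B])$ for all level-$j$ pairs. The pair in the statement has level $N$, with $w=0$.

*The bottom level.* Let $m=\min\{N,\lceil\log(200\sqrt d\,N)\rceil\}$. Split a level-$m$ pair into single sites using (2.1). There are $2^{O(\theta)}$ pairs of sites. Each is joined by an oriented path in $[A,B]$ with at most $2^{m+O(1)}$ bonds. By (2.4),
$$\log R_m\le m\theta+O(\theta).\tag{3.1}$$

*The recursion.* Let $m<j\le N$ and let $(A,B)$ be a level-$j$ pair with data $a,b,w$. Put
$$M=\mathbb Z^d\cap\Big(\frac{a+b}2+s_jK_w\Big).$$
The body $K_w$ has volume at least $c\delta^{d+1}$ and contains the ball of radius $\delta^2$. Since $s_j\delta^2\ge\sqrt d$, the unit cubes centred at the points of $M$ cover $\frac{a+b}2+\frac12s_jK_w$. Hence $\#M\ge c2^{dj}N^{-(d+1)/2}$. As $q2^{dj}\le2^d$, we obtain
$$\mu(\chi_M)\ge\tfrac12\min(1,q\,\#M)\ge c\,q\,2^{dj}N^{-(d+1)/2}.\tag{3.2}$$

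Let $(x,y)$ belong to $A\times M$ or to $M\times B$. Then $y-x=s_{j-1}(\mathbf 1+w')$ with $w'\in w+4K_w$. Therefore
$$|w'|^2\le|w|^2+8\delta^2+16\delta^2\le24(N-j+1)\delta^2.\tag{3.3}$$
In particular $x\prec y$. So $A,M,B$ are disjoint, and $[A,M]$ and $[M,B]$ lie in $[A,B]$. Also $|u\cdot w'|\le5\delta^2$ for $u\in K_w$, which gives
$$K_w\subset5K_{w'}.\tag{3.4}$$

By the usual volume argument, any symmetric convex body $K$ is covered by $41^d$ translates of $K/20$. We may therefore partition each of $A,M,B$ into at most $41^d$ nonempty pieces $E$ with
$$E-E\subset s_jK_w/10=s_{j-1}K_w/5 .$$
Take a piece of $A$ and a piece of $M$, and choose points $x$ and $y$ in them. By (3.3) and (3.4), the two pieces form a level-$(j-1)$ pair with data $x,y,w'$. The same holds for a piece of $M$ and a piece of $B$. Now (2.3), (2.1) and (3.2) give
$$R_j\le C\,2^{\theta-dj}N^{(d+1)/2}R_{j-1}.$$
Together with (3.1), this yields $\log R_N\le F(N)+O(\theta+m^2)$. Finally $m^2=O(\theta)$. ∎

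**Upper bound in Theorem 1.** Take $N=\lceil\theta/d\rceil$ and $s=2^N$. Let $\ell$ be the largest power of $2$ with $\sqrt d\,\ell\le s\delta$. Tile $\mathbb Z^d$ by cubes $Q$ of side $\ell$. Then $q^*=\mu(\chi_Q)$ has order $\theta^{-d/2}$, so $\log T_1(q^*)=O(\log^2\theta)$ by (1.1).

The tiles split into disjoint lines $\{Q+ks\mathbf 1\}_{k\in\mathbb Z}$. By (F2) and tensorization,
$$\operatorname{Var}f\le T_1(q^*)\sum_Q\langle f,\chi_{Q-s\mathbf 1}P_Qf\rangle .$$
Each site lies in at most $2^{O(\theta)}$ of the sets $[Q-s\mathbf 1,Q]$. Proposition 5 and (2.2) thus give $\log T_d\le F(N)+O(\theta)$. It remains to note that
$$F(n)=\frac{\theta^2}{2d}+\frac{d+1}{2d}\theta\log\theta+O(\theta)\qquad\text{when }n=\theta/d+O(1).\tag{3.5}$$

**Upper bounds in Theorem 3.** Write $\Lambda=\Lambda_L$ and $v=L\mathbf 1$. In (a) and (b), $f$ is a function of the spins in $\Lambda$.

(a) If $x\in\Lambda$, then $x-L\mathbf 1\notin\Lambda$. Proposition 5 with $N=n$ and $s=L$ gives
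$$q\langle f,P_xf\rangle=\langle f,\chi_{x-L\mathbf 1}P_xf\rangle\le2^{F(n)+O(\theta)}\mathcal D(f)\le2^{F(n)+O(\theta)}\mathcal D^{\max}(f).$$
Now use $\operatorname{Var}f\le\sum_{x\in\Lambda}\langle f,P_xf\rangle$ and $L^d\le1/q$.

(b) Lemma 4 and Proposition 5, with $N=n$ and $s=L-1$, give
$$P_v\le\tfrac2q(P_{\mathbf 1}+\chi_{\mathbf 1}P_v)\le2^{F(n)+O(\theta)}\big(P_{\mathbf 1}+H(\Lambda)\big).$$
The quadratic form of $P_{\mathbf 1}+H(\Lambda)$ is at most $d$ times the Dirichlet form of the chain. If $f$ vanishes when $v$ is vacant, then $\langle f,P_vf\rangle=q\mu(f^2)$. So (F4) gives the bound for the stationary chain. The configuration with no vacancies has probability $p^{L^d}\ge1/4$, so starting from it costs at most a factor $4$.

(c) If $f$ vanishes when $0$ is vacant, then $\operatorname{Var}f\ge q\mu(f^2)$. So (F4) gives $\mathbb E\sigma_0\le T_d/q$. ∎

## 4. Lower bounds in Theorems 1 and 3

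Fix $L\ge2$ with $L^d\le1/q$, and put $\Lambda=\Lambda_L$ and $v=L\mathbf 1$. The sites of $\partial\Lambda$ count as vacancies.

### 4.1 Lifetimes and chains

This subsection is a version, for arbitrary weights, of the construction in [CFM2, Section 4].

Suppose we are given numbers $t(y,x)>0$ for $x\in\Lambda$ and $y\in\Lambda\cup\partial\Lambda$ with $y\prec x$. Define *lifetimes* $\tau_x(\eta)$ by induction along $\prec$. Set $\tau_x=\infty$ on $\partial\Lambda$ and $\tau_x=0$ at occupied sites. For vacant $x\in\Lambda$ set
$$\tau_x=\min\{t(y,x):\ y\prec x,\ \tau_y\ge t(y,x)\}.$$
In words, $y$ removes $x$ at time $t(y,x)$ if $y$ has not itself been removed earlier.

A *chain* is a sequence of pairs $(a_i,b_i)\in(\Lambda\cup\partial\Lambda)\times\Lambda$, $0\le i\le N$, such that $b_0-a_0$ is a basis vector and $b_N=v$. Each pair arises from the previous one by one of two moves:

* a *left move*, where $a_{i-1}\in\Lambda$, $a_i\prec a_{i-1}$ and $b_i=b_{i-1}$; we put $J_i=(a_i,a_{i-1})$;
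* a *right move*, where $b_{i-1}\prec b_i$ and $a_i=a_{i-1}$; we put $J_i=(b_{i-1},b_i)$.

Write $X_i=b_i-a_i$ and $\xi_i=X_i-X_{i-1}$. A chain has $N+2$ distinct sites, and at most one of them lies in $\partial\Lambda$.

**Lemma 6.** Let $z\in\Lambda$ and $z-\mathbf e$ be vacant in $\eta$, and let $\eta'$ be obtained by filling $z$. Suppose exactly one of $\tau_v(\eta)$ and $\tau_v(\eta')$ is at least $t_*$. Then there is a chain of vacancies of $\eta$, starting from $(z-\mathbf e,z)$, such that
$$t(J_i)\le t(a_{i-1},b_{i-1})\quad(1\le i\le N),\qquad t(a_N,b_N)\ge t_*.\tag{4.1}$$

*Proof.* Write $\tau,\tau'$ for the two families of lifetimes and $\bar\tau=\max(\tau,\tau')$.

Suppose $\tau_x\ne\tau'_x$ and $x\ne z$. Then $x$ is vacant in both configurations. For some $y\prec x$, the lifetime of $y$ must be at least $t(y,x)$ in exactly one of them. So $\tau_y\ne\tau'_y$ and $t(y,x)\le\bar\tau_y$. This descent can stop only at $z$, which has two consequences. First, $\tau_a=\tau'_a$ for all $a\prec z$. Second, there are vacancies $z=u_0\prec\dots\prec u_k=v$ of $\eta$ with $t(u_j,u_{j+1})\le\bar\tau_{u_j}$.

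We build the chain, keeping a current pair $(a,b)$ with $a\prec z$ and $b=u_j$ for some $j$.

If $\tau_a<t(a,b)$, then $a\in\Lambda$ and $\tau_a=t(a',a)$ for some vacancy $a'\prec a$. Make the left move to $a'$.

Otherwise $\tau_a=\tau'_a\ge t(a,b)$, and hence $\bar\tau_b\le t(a,b)$. If $b\ne v$, then $t(b,u_{j+1})\le t(a,b)$, and we make the right move to $u_{j+1}$. If $b=v$, then $t(a,b)\ge\bar\tau_v\ge t_*$, and we stop.

The procedure ends because $\Lambda$ is finite. ∎

Let $\eta^*$ be the configuration whose only vacancy in $\Lambda$ is $v$. If $f$ vanishes whenever $v$ is occupied, then
$$\operatorname{Var}f\ge p\,\mu(\eta^*)f(\eta^*)^2\ge\tfrac q4f(\eta^*)^2.\tag{4.2}$$
Let $\nabla_zf$ denote the change in $f$ when $z$ is flipped. Then
$$\mathcal D^{\max}(f)\le\sum_{z\in\Lambda}\mu\big(c_z\chi_z(\nabla_zf)^2\big).\tag{4.3}$$

### 4.2 Euclidean weights

**Lemma 7.** Put $\rho=\sqrt d$. For $X\in\mathbb Z^d\setminus\{0\}$ and $k\ge0$,
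$$\sum_{\xi\in\mathbb Z^d,\ |\xi|\le|X|}(|X+\xi|+\rho)^k\le C\,\frac{2^k}{(k+1)^{(d+1)/2}}\,(|X|+\rho)^{k+d}.$$

*Proof.* Put $R=|X|+\rho$ and $r=|X|+\rho/2$. Replacing each $\xi$ by the unit cube around it bounds the sum by
$$\int_{|u|\le r}(|X+u|+3\rho/2)^k\,du .$$
Slice the ball by the hyperplanes $u\cdot X=(r-s)|X|$, where $0\le s\le2r$. On such a slice,
$$|X+u|^2\le(|X|+r)^2-2|X|s,$$
so $|X+u|\le|X|+r-cs$. Since $|X|+r+3\rho/2=2R$, the integrand is at most $(2R)^ke^{-cks/(2R)}$. The slice is a $(d-1)$-dimensional ball of radius at most $\sqrt{2Rs}$. The integral is therefore at most
$$C(2R)^k\int_0^{2R}(Rs)^{(d-1)/2}e^{-cks/(2R)}\,ds\le C\,2^kR^{k+d}(k+1)^{-(d+1)/2}.\qquad∎$$

Let $2^{n-1}<L\le2^n$ with $1\le n\le\theta/d$. Choose $t(y,x)=|x-y|$, and let $f$ be the indicator of $\{\tau_v\ge L\}$. Then $f(\eta^*)=1$.

A chain satisfying (4.1) with $t_*=L$ has $|X_0|=1$, $|\xi_i|\le|X_{i-1}|$ and $|X_N|\ge L$. Hence $N\ge n$.

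Let $Z$ be the number of possible sequences $(\xi_1,\dots,\xi_n)$ for a given $X_0$. Sum successively over $\xi_n,\xi_{n-1},\dots,\xi_1$, using Lemma 7 with $k=0,d,\dots,(n-1)d$. This gives
$$Z\le C^n\,2^{d\binom n2}\,(n!)^{-(d+1)/2}.$$
There are at most $dL^d$ starting pairs and $2^n$ patterns of left and right moves. The starting pair and the first $n$ moves specify at least $n+1$ vacancies in $\Lambda$. By (4.3) and Lemma 6,
$$\mathcal D^{\max}(f)\le dL^d\,2^nZ\,q^{n+1}\le2^{-F(n)+O(\theta)}.\tag{4.4}$$
With (4.2), this proves the lower bound in Theorem 3(a). Taking $n=\lfloor\theta/d\rfloor$ and using (F1) and (3.5) completes the proof of Theorem 1.

For the hitting times, write $f=\chi_vg$, where $g$ does not depend on the spin at $v$. No constraint in $\Lambda$ involves that spin, so $\mathcal D^{\max}(g)\le\mathcal D^{\max}(f)/q$.

We have $g=1$ when $\Lambda$ has no vacancy, and $g=0$ when $c_v=1$. So if $\Lambda$ starts with no vacancy, $g$ must change before time $\sigma_v$.

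For the stationary process, in the box or on $\mathbb Z^d$, the expected number of changes of $g$ in $[0,t]$ is at most $2t\mathcal D^{\max}(g)$. The box has no vacancy with probability at least $1/4$. Hence
$$\mathbb P(\sigma_v\le t\mid\Lambda\text{ starts with no vacancy})\le8t\,\mathcal D^{\max}(g).$$
Choose $t=1/(16\mathcal D^{\max}(g))$ and use (4.4). This gives the lower bound in (b). With $n=\lfloor\theta/d\rfloor$ it gives the lower bound in (c). Theorem 3 is proved. ∎

## 5. The upper bound in Theorem 2

From now on $d=1$. Fix $\alpha\in(0,1/2)$. All $o(\cdot)$ terms refer to $q\downarrow0$ with $\alpha$ fixed, and are uniform in the other variables.

For integers $a<b$ put
$$H_{a,b}=\sum_{z=a+1}^b\min(z-a,\,b+1-z)^\alpha\,\chi_{z-1}P_z .$$
This operator increases with the interval $[a,b]$. The weights will allow two halves of an interval to overlap at no cost.

Let $r(x)$ be the largest number such that $H_{0,x}\ge r(x)\chi_0P_x$. Then $r(1)=1$, and $r(x)>0$ by (2.4).

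### 5.1 A sharp bisection inequality

Let $W=\{m',\dots,m\}$ with $1\le m'\le m<x$. For $y\in W$ define
$$\tilde P_y=P_y\prod_{y<z\le m}(I-P_z),\qquad\tilde\chi_y=\chi_y\prod_{m'\le z<y}(I-\chi_z).$$
Each of these two families consists of mutually orthogonal projections, and $\sum_y\tilde P_y=P_W$. We claim that
$$H_{0,m}\ge\chi_0\sum_{y\in W}r(y)\tilde P_y,\qquad H_{m',x}\ge P_x\sum_{y\in W}r(x-y)\tilde\chi_y.\tag{5.1}$$

For $z\le m$, the operator $\chi_{z-1}P_z$ commutes with $\mu_{[y,m]}$. Indeed, their supports are disjoint if $z<y$, and both products vanish if $z\ge y$. So $H_{0,m}$ commutes with every $\tilde P_y=\mu_{[y+1,m]}-\mu_{[y,m]}$. Therefore
$$H_{0,m}\ge\sum_y\tilde P_yH_{0,m}\tilde P_y\ge\sum_y\tilde P_yH_{0,y}\tilde P_y\ge\chi_0\sum_yr(y)\tilde P_y .$$
The second inequality is proved in the same way. For $z>m'$, the operator $\chi_{z-1}P_z$ commutes with $I-\chi_{[m',y]}$, and $H_{m',x}\ge H_{y,x}\ge r(x-y)\chi_yP_x$.

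Take $W=\{1,\dots,L\}$ and test the first inequality of (5.1) on $\chi_0f$, where $f$ depends on the spins in $W$. This gives
$$T^{\max}(L)\le L^\alpha\Big/\min_{y\le L}r(y).\tag{5.2}$$

**Lemma 8.** With $W$ and $x$ as in (5.1), put
$$S=q\sum_{y\in W}\big(r(y):r(x-y)\big),\qquad r_*=\min_{y\in W}r(y).$$
Then
$$\kappa\,r(x)\ge p^x\big(S^{-1/2}+2r_*^{-1/2}\big)^{-2}$$
holds with $\kappa=2$. It holds with $\kappa=1$ if $2(m-m')^\alpha\le\min(m',x-m)^\alpha$.

*Proof.* We have $H_{0,m}+H_{m',x}\le\kappa H_{0,x}$. This is clear for $\kappa=2$. For $\kappa=1$, the two sums overlap only when $m'<z\le m$. There each has weight at most $(m-m')^\alpha$, while $H_{0,x}$ has weight at least $\min(m',x-m)^\alpha$.

By (5.1), $\kappa H_{0,x}\ge\chi_0P_x\mathcal M$, where
$$\mathcal M=\sum_{y\in W}\big(r(y)\tilde P_y+r(x-y)\tilde\chi_y\big).$$
This operator acts only on the spins in $W$. It remains to bound its least eigenvalue.

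Let $g$ be a function of those spins. Put $E=\langle g,\mathcal Mg\rangle$ and $V=\operatorname{Var}g$. Since $\sum\tilde P_y=P_W$, we have $E\ge r_*V$.

Next, let
$$\Pi_y=\prod_{m'\le z<y}(I-\chi_z)\prod_{y<z\le m}(I-P_z).$$
Then $\tilde P_y\ge P_y\Pi_y$ and $\tilde\chi_y\ge\chi_y\Pi_y$. Lemma 4, applied at the single site $y$, gives
$$\mathcal M\ge q\sum_y\big(r(y):r(x-y)\big)\Pi_y .$$
So $\|\Pi_yg\|\le\sqrt{E/S}$ for some $y$. On the other hand,
$$\|\Pi_yg\|\ge|\mu(g)|\,\|\Pi_y1\|-\sqrt V\ge p^{x/2}|\mu(g)|-\sqrt V .$$
Hence
$$p^{x/2}\|g\|\le p^{x/2}|\mu(g)|+\sqrt V\le\sqrt E\,\big(S^{-1/2}+2r_*^{-1/2}\big).\qquad∎$$

### 5.2 Solving the recursion

Put $k_0=\lceil\theta^{3/4}\rceil$ and $n=\lfloor\theta\rfloor-k_0$. Let $\kappa_j=2$ for $j<2\log\theta$ and $\kappa_j=1$ otherwise. Define
$$B_0=1,\qquad B_{j+1}=\frac{1-\alpha}{\kappa_j}\cdot\frac{\pi q\,2^j}{2(k_0+j)}\,B_j .$$

**Lemma 9.** For small $q$, all $0\le j\le n$ and all $1\le x\le2^j$,
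$$r(x)\ge B_j\Big(\frac{2^j+1-x}{2^j}\Big)^{k_0+j}.$$

*Proof.* The case $j=0$ is $r(1)=1$. Assume the claim for some $j<n$, and let $1\le x\le2^{j+1}$. Put $k=k_0+j\le\theta$, and note that $q2^j\le2^{-k_0}$.

Suppose first that $x\le\max(1,\theta^{-1/3}2^j)$. The induction hypothesis gives
$$r(x)\ge B_j(1-\theta^{-1/3})^\theta\ge2^{-k_0}B_j\ge B_{j+1},$$
which is enough.

Otherwise put $D=2^{j+1}+1-x$, $\Delta=D/2^{j+1}$ and $\varepsilon=\theta^{-1/2}$. Let $W$ be the interval of integers
$$y=2^j+1-\lceil t\rceil,\qquad\text{where } t\in\mathbb R,\ |t-D/2|\le\varepsilon D/2 .$$
For such $y$,
$$|y-x/2|\le\varepsilon2^j+\tfrac12\le\theta^{-1/6}x+\tfrac12 .$$
Since $x\ge2$, this gives $W\subset[x/5,4x/5]$. If $j\ge2\log\theta$, then also $m-m'\le3\theta^{-1/6}x$. So Lemma 8 applies with $\kappa=\kappa_j$.

We have $2^j+1-y\ge t>0$ and $2^j+1-(x-y)\ge D-t>0$. The induction hypothesis thus applies to $y$ and to $x-y$. Each $y$ corresponds to a set of values of $t$ of length at most one, so
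$$S\ge qB_j2^{-jk}\int_{|t-D/2|\le\varepsilon D/2}\frac{dt}{t^{-k}+(D-t)^{-k}}
=q2^jB_j\Delta^{k+1}\int_{-\varepsilon}^{\varepsilon}\frac{du}{(1+u)^{-k}+(1-u)^{-k}} .$$
Here $\varepsilon k\to\infty$. By Fatou's lemma, the last integral is at least
$$\frac{1-o(1)}k\int_{\mathbb R}\frac{ds}{2\cosh s}=(1-o(1))\frac{\pi}{2k}.$$
Thus $S\ge(1-o(1))S_0$, where $S_0=\frac{\pi q2^j}{2k}B_j\Delta^{k+1}$. Also
$$r_*\ge B_j\Delta^k(1-\varepsilon)^k\ge2^{k_0}e^{-2\sqrt\theta}S_0,$$
so $r_*/S_0\to\infty$. Finally $p^x\to1$. Lemma 8 now gives $\kappa_jr(x)\ge(1-\alpha)S_0$, which is the claim for $j+1$. ∎

Take $\ell=\lfloor2^n/\theta\rfloor$. Lemma 9 gives $r(y)\ge cB_n$ for $y\le3\ell$. We have $\prod_{j<n}(k_0+j)\le\lfloor\theta\rfloor!$. So (5.2) and Stirling's formula give
$$\log T^{\max}(3\ell)\le n\theta-\binom n2+\theta\log\frac\theta e+\theta\log\frac2\pi+O(\alpha\theta)+o(\theta).$$
Next, $q^*=1-p^\ell$ satisfies $\log(1/q^*)=\theta-n+O(\log\theta)$. By (1.1),
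$$\log T_1(q^*)=\tfrac12(\theta-n)^2+o(\theta).$$
Since $n\theta-\binom n2+\frac12(\theta-n)^2=\frac{\theta^2}2+\frac n2$, fact (F3) yields
$$\log T_1(q)\le\frac{\theta^2}2+\theta\log\theta+\theta\log\frac{2\sqrt2}{\pi e}+O(\alpha\theta)+o(\theta).$$
As $\alpha$ is arbitrary, the upper bound follows.

## 6. The lower bound in Theorem 2

We use Lemma 6 with random weights, and average the test function over them.

### 6.1 The mean clock times

Put $L_0=2^{\theta-\theta^{1/3}}$ and $\beta=\log(\sqrt2/\pi)-\alpha$. For $1\le x\le2L_0$ define $h(x)$ by
$$\log h(x)=\int_0^{\log x}\lambda(s)\,ds,\qquad\lambda(s)=\min\{\theta-s+\log(\theta-s)+\beta,\ \theta-\log\theta\}.$$
On the relevant range, $\lambda$ is nonincreasing and $\lambda(s)=(1+o(1))(\theta-s)\ge\theta^{1/3}/2$. So $h$ is increasing and $h(2X)/h(X)$ is nonincreasing. For $1\le X\le L_0$ and $k=\theta-\log X$, the definition gives
$$\frac{h(2X)}{h(X)}\le\min\Big\{\frac{2^{-\alpha}k}{\pi qX},\ \frac1{q\theta}\Big\}.\tag{6.1}$$
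The second term in the definition of $\lambda$ is active only for $s\le2\log\theta$. Integrating, we find
$$\log\big(L_0\,h(L_0/2)\big)=\frac{\theta^2}2+\theta\log\theta+\theta\log\frac{2\sqrt2}{\pi e}-\alpha\theta+o(\theta).\tag{6.2}$$

Call $(X,\xi)$ *balanced* if $\frac34X\le\xi\le\frac54X$. Define
$$\omega(X,\xi)=\Big(\frac{h(X)}{h(X)+h(\xi)}\Big)^2\times\begin{cases}1&\text{if }(X,\xi)\text{ is balanced},\\2\theta^4&\text{otherwise.}\end{cases}$$

**Lemma 10.** For small $q$ and every integer $1\le X\le L_0$,
$$2q\sum_{1\le\xi\le L_0-X}\omega(X,\xi)\,h(X+\xi)\le2^{-\alpha/2}h(X).$$

*Proof.* Let $k=\theta-\log X$.

*Unbalanced terms.* If $\xi<\frac34X$, then $h(X+\xi)\le h(2X)(7/8)^{\theta^{1/3}/2}$. If $\xi>\frac54X$, then
$$\frac{h(X)^2}{h(\xi)^2}\,h(X+\xi)\le\frac{h(X)^2}{h(\xi)^2}\,h(2\xi)\le h(2X)\frac{h(X)}{h(\xi)}\le h(2X)\Big(\frac X\xi\Big)^{\theta^{1/3}/2}.$$
The unbalanced terms therefore sum to at most $C\theta^4e^{-c\theta^{1/3}}Xh(2X)$, which is $o(X/k)\,h(2X)$.

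*Balanced terms.* Write $\xi=X(1+u)$ with $|u|\le1/4$, and put $t=ku$. Then
$$\frac{\omega(X,\xi)h(X+\xi)}{h(2X)}=\frac{(1+u/2)^{k'}}{\big(1+(1+u)^{k''}\big)^2},$$
where $k'$ and $k''$ are both $(1+o(1))k$.

The right side is at most $e^{-|t|/3}$. To see this, bound it by the numerator when $u\le0$, and by $(1+u)^{k'-2k''}$ when $u>0$. For bounded $t$ it converges uniformly to
$$\psi(t)=\frac{e^{t/2}}{(1+e^t)^2},\qquad\text{and}\qquad\int_{\mathbb R}\psi=\int_0^\infty\frac{y^{-1/2}}{(1+y)^2}\,dy=\frac\pi2 .$$
Hence it is at most $\psi(t)+o(1)e^{-|t|/4}$ for all balanced $\xi$.

Both $\psi$ and $e^{-|t|/4}$ are unimodal and bounded by $1$, and $t$ ranges over a grid of mesh $k/X$. Comparing sums with integrals, and adding the unbalanced terms, gives
$$\sum_\xi\omega(X,\xi)h(X+\xi)\le h(2X)\Big[(1+o(1))\frac{\pi X}{2k}+2\Big].$$
After multiplying by $2q$, (6.1) bounds this by $\big[(1+o(1))2^{-\alpha}+4/\theta\big]h(X)$. ∎

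For integers $1\le x\le L_0$ define
$$G(x)=\sum_{N\ge0}\ \sum_{1=X_0<\dots<X_N=x}\ \prod_{i=1}^N2q\,\omega(X_{i-1},X_i-X_{i-1}).$$
Iterating Lemma 10 and using $h(1)=1$ gives
$$\sum_{x\le L_0}G(x)h(x)\le C_\alpha:=\sum_{N\ge0}2^{-\alpha N/2}.\tag{6.3}$$
We can therefore fix an integer $L\in[L_0/2,L_0]$ with
$$G(L)\,h(L)\le3C_\alpha/L_0.\tag{6.4}$$

### 6.2 The test function

Work in $\Lambda=\Lambda_L$. Let the weights $t(y,x)$, $0\le y<x\le L$, be independent exponential variables with means $h(x-y)$. Write $\mathbf P$ for their law and define
$$f(\eta)=\mathbf P\big(\tau_L(\eta)\ge h(L)\big).$$
Then $f(\eta^*)=1/e$, so $\operatorname{Var}f\ge cq$ by (4.2).

For a chain $\gamma$, the $2N+1$ pairs of sites appearing in (4.1) are distinct. So (4.1), with $t_*=h(L)$, has probability
$$\Phi(\gamma)=e^{-h(L)/h(X_N)}\prod_{i=1}^N\frac{h(X_{i-1})}{h(X_{i-1})+h(\xi_i)} .$$
Suppose $z-1$ and $z$ are vacant in $\eta$. Let $\mathcal C(\eta,z)$ be the set of chains of vacancies of $\eta$ starting from $(z-1,z)$. Lemma 6 and a union bound give
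$$|\nabla_zf(\eta)|\le\sum_{\gamma\in\mathcal C(\eta,z)}\Phi(\gamma).$$

We must square this sum. Let $U(\gamma)$ be the number of moves for which $(X_{i-1},\xi_i)$ is unbalanced. Let $Y(\eta,\gamma)$ be the number of vacancies of $\eta$ in $\Lambda$ that are not sites of $\gamma$.

**Lemma 11.** If $\eta$ has at most $\theta^3$ vacancies in $\Lambda$, then
$$\Big(\sum_{\gamma\in\mathcal C(\eta,z)}\Phi(\gamma)\Big)^2\le C\theta\sum_{\gamma\in\mathcal C(\eta,z)}(2\theta^4)^{U(\gamma)}\,2^{Y(\eta,\gamma)}\,\Phi(\gamma)^2 .$$

*Proof.* Generate a random sequence of moves through vacancies of $\eta$, starting from $(z-1,z)$. At each stage:

* with probability $1/\theta$, stop;
* with probability $1/\theta$, make a uniformly chosen unbalanced move;
* with probability $1-2/\theta$, make a uniformly chosen balanced move.

Abort if no move of the chosen kind exists. Let $\nu(\gamma)$ be the probability of stopping with output $\gamma$. Since $\sum\nu(\gamma)\le1$, Cauchy–Schwarz gives $(\sum\Phi)^2\le\sum\Phi^2/\nu$.

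At most $\theta^3$ moves are available at any stage. A balanced move multiplies $X$ by at least $7/4$, so a chain has at most $2\theta$ balanced moves. Therefore
$$\frac1{\nu(\gamma)}\le C\theta\cdot\theta^{4U(\gamma)}\prod_{i\text{ balanced}}m_i,$$
where $m_i$ is the number of balanced moves available at step $i$.

At a balanced step $i$, exactly $m_i-1$ candidate vacancies are passed over. Consider one of them at a later stage $j\ge i$. Either it lies in $[a_j,b_j]$, or its distance from that interval is at most
$$\tfrac54X_{i-1}<\tfrac34\cdot\tfrac74X_{i-1}\le\tfrac34X_j .$$
So it is never again a candidate for a balanced move. It is thus passed over only once, and it either is reached by an unbalanced move or is not a site of $\gamma$.

Allowing for the boundary site $0$, we get $\sum(m_i-1)\le U+Y+1$. Hence $\prod m_i\le2^{U+Y+1}$. ∎

We now average over $\eta$. Since $(1+q)^L\le e$, the probability of more than $\theta^3$ vacancies in $\Lambda$ is at most $e2^{-\theta^3}$. For the same reason, a fixed chain with $N$ moves satisfies
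$$\mu\big(2^{Y};\ \text{all sites of }\gamma\text{ are vacant}\big)\le\begin{cases}e\,q^{N+1}&\text{if }X_N=L,\\e\,q^{N+2}&\text{if }X_N<L.\end{cases}$$
Because $b_N=L$, a chain is determined, together with its starting point, by $X_0,\dots,X_N$ and by one of $2^N$ left–right patterns. So (4.3) and Lemma 11 give
$$\mathcal D^{\max}(f)\le eL2^{-\theta^3}+C\theta q\Big[G(L)+q\sum_{x<L}G(x)\,e^{-2h(L)/h(x)}\Big].$$
We have $e^{-2h(L)/h(x)}\le h(x)/h(L)$ and $q\le1/L_0$. By (6.3) and (6.4), the bracket is at most $4C_\alpha/(L_0h(L))$. With (F1) and $\operatorname{Var}f\ge cq$, we obtain
$$\frac1{T_1(q)}\le\frac{\mathcal D^{\max}(f)}{\operatorname{Var}f}\le2^{-\theta^3/2}+\frac{C\,C_\alpha\,\theta}{L_0\,h(L_0/2)} .$$
By (6.2), the first term is negligible and
$$\log T_1(q)\ge\frac{\theta^2}2+\theta\log\theta+\theta\log\frac{2\sqrt2}{\pi e}-\alpha\theta+o(\theta).$$
As $\alpha$ is arbitrary, Theorem 2 is proved. ∎
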